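\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\cd}{\mathsf{cd}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\dtv}{d_{\mathrm{TV}}}

\begin{document}
\title[Diploid exchangeable models with arbitrary selfing]{Coalescent limits of diploid exchangeable population models with arbitrary selfing}
\author{Claude}
\date{Autonomous unpublished manuscript}

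\begin{abstract}
We study diploid Cannings models in which a child may be outcrossed, selfed or a clonal copy of its parent, with an arbitrary exchangeable joint law of family sizes and modes of reproduction. We give necessary and sufficient conditions for convergence of the ancestral process to a coalescent. This extends the theorem of Birkner, Liu and Sturm (2018), who excluded selfing. The limit is a $\Xi$-coalescent which in general depends on the law of the selfed fraction, not only on its mean. The proof compares the genealogy with that of an explicit haploid model, with a total variation bound of optimal order.

We also give necessary and sufficient conditions for convergence conditional on the pedigree. The conditional limits are either Poisson-driven coalescents marked by inbreeding coefficients, or coalescing walks on ancestral graphs in which branchings and mergers can occur simultaneously.
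\end{abstract}
\maketitle

\section{Introduction and main results}

Birkner, Liu and Sturm \cite{BLS} proved that gene genealogies in a diploid exchangeable population converge to a $\Xi$-coalescent if the ranked offspring frequencies satisfy a vague convergence condition. Their model forbids self-fertilisation, and they leave the case with selfing open \cite[Section~2.3.3]{BLS}. The aim of this paper is to remove that restriction and to determine exactly when the genealogy converges, both on average over the pedigree and conditionally on it.

The population consists of $N$ diploid individuals, labelled by $[N]=\{1,\dots,N\}$, and generations $m=0,1,\dots$ are counted into the past. In a given generation, parents $i\ne j$ have $V_{i,j}=V_{j,i}$ \emph{outcrossed} children. In addition, parent $i$ has $V_{i,i}$ \emph{selfed} children and $W_i$ \emph{clones}, where $\sum_{i\le j}V_{i,j}+\sum_iW_i=N$. A surviving individual counts as a clone of itself, so generations may overlap. We assume that the law of $(V,W)$ is invariant under relabelling of the parents, that different generations are i.i.d., and that children are labelled uniformly at random. The \emph{pedigree} records the parents and the type (outcrossed, selfed or clone) of every individual. The model of \cite{BLS} is the case $V_{i,i}=W_i=0$.

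An outcrossed child receives a uniformly chosen gene from each parent. A selfed child receives two independent uniform picks from its parent's genes, and a clone receives both genes. The two genes of each individual are then put in uniformly random order. Given the pedigree, all these choices are independent.

As in \cite{BLS}, $\cE_n$ is the set of partitions of $[n]$ and $\cS_n\supset\cE_n$ is the set of partitions in which some blocks are grouped into pairs. The map $\cd:\cS_n\to\cE_n$ forgets the pairs. Sample $n$ genes from generation $0$, independently of the above, in a configuration $\xi_0\in\cS_n$. The blocks of the \emph{ancestral process} $\xi^{n,N}(m)$ correspond to the ancestral genes in generation $m$, and two blocks are paired if these genes lie in one individual. This is a Markov chain on $\cS_n$. We write $T_{ij}$ for the generation in which the ancestors of $i$ and $j$ merge.

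Parent $i$ transmits $V_i:=\sum_{j\ne i}V_{i,j}+2V_{i,i}+2W_i$ genes. The outcrossed and selfed fractions are
\[
B_N:=\frac1N\sum_{i<j}V_{i,j},\qquad S_N:=\frac1N\sum_iV_{i,i},\qquad\text{with means } \beta_N:=\EE[B_N],\ s_N:=\EE[S_N].
\]
Two genes in distinct individuals merge in one step with probability
\begin{equation}\label{eq:cN}
c_N=\frac{\mathrm{Var}[V_1]+2\beta_N}{8(N-1)}
\end{equation}
(Lemma~\ref{lem:cN}), and we always assume $c_N>0$. Two genes in the same individual merge or separate in one step with probability $\rho_N:=\beta_N+s_N/2$. The ratio of the two time scales is
\[
\tau_N:=c_N/\rho_N\in(0,\infty].
\]
Without clones we have $c_N\le\tau_N\le2c_N$.

Inbreeding is described as follows. Let $(B^{(m)},S^{(m)})_{m\ge1}$ be independent copies of $(B_N,S_N)$. Given these, generate for each $i\in\NN$ independently a sequence of independent types, the $m$-th being outcrossed with probability $B^{(m)}$, selfed with probability $S^{(m)}$ and a clone otherwise. Let $U_i$ be the number of selfings before the first outcrossing. Put $H^N_i:=1-2^{-U_i}$ and $H^N:=(H^N_i)_{i\in\NN}$. The $H_i^N$ are conditionally i.i.d., with conditional mean
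\begin{equation}\label{eq:F}
F_N:=\sum_{m\ge1}\frac{S^{(m)}}2\prod_{l<m}\Big(1-B^{(l)}-\frac{S^{(l)}}2\Big).
\end{equation}
If $\rho_N>0$, then $1-\EE[F_N]=\beta_N/\rho_N$. Without clones, $F_N=\sum_m2^{-m}S^{(1)}\cdots S^{(m)}$.

Let $\Delta:=\{x_1\ge x_2\ge\dots\ge0:\sum_ix_i\le1\}$ carry the product topology, and write $(x,x):=\sum_ix_i^2$. Let $X^N\in\Delta$ be the ranked version of $(V_i/2N)_{i\le N}$. The condition of \cite{BLS} is that, for some probability measure $\Xi'$ on $\Delta$,
\begin{equation}\label{eq:vague}
\frac1{2c_N}\PP(X^N\in dx)\longrightarrow\frac{\Xi'(dx)}{(x,x)}\quad\text{vaguely on }\Delta\setminus\{\zero\}.
\end{equation}
Let each element of $[b]$ independently pick $i$ with probability $x_i$, and nothing with the remaining probability. Group the elements that picked the same $i$, leave the others as singletons, and let $\sP_x$ be the law of the resulting partition. For a finite measure $\Xi$ on $\Delta$, the $n$-$\Xi$-coalescent merges $b$ blocks according to a partition $\pi$ of $[b]$, other than that into singletons, at rate
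\[
\lambda_b^\Xi(\pi):=\Xi(\{\zero\})\,\ind_{\{\pi\text{ has }b-1\text{ blocks}\}}+\int_{\Delta\setminus\{\zero\}}\sP_x(\pi)\frac{\Xi(dx)}{(x,x)}.
\]
These rates determine $\Xi$, see \cite{Sch}. Finally, for a random variable $F\in[0,1]$ we define a random element $\varphi_F(x)$ of $\Delta$. Given $F$, each $x_i$ is independently kept with probability $F$ and is otherwise replaced by two entries $x_i/2$. The result is ranked.

\begin{theorem}\label{thm:annealed}
The following are equivalent.
\begin{enumerate}[(a)]
\item For all $n$ and $\xi_0\in\cS_n$, the finite-dimensional distributions of $(\xi^{n,N}(\lfloor t/c_N\rfloor))_{t>0}$ converge to those of an $\cE_n$-valued process.
\item $\tau_N\to0$, condition \eqref{eq:vague} holds, and $F_N$ converges in law to some $F$.
\end{enumerate}
In this case the limit is the $n$-$\Xi$-coalescent with
\begin{equation}\label{eq:Xi}
\Xi(dy)=(1+\EE[F])\,\Xi'(\{\zero\})\,\delta_\zero(dy)+\int_{\Delta\setminus\{\zero\}}\frac{2(y,y)}{(x,x)}\,\PP(\varphi_F(x)\in dy)\,\Xi'(dx).
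\end{equation}
Its initial state is obtained by drawing a copy of $F$ and then merging each pair of $\xi_0$ independently with probability $F$. For models without clones, (b) holds if and only if $c_N\to0$, \eqref{eq:vague} holds and $S_N$ converges in law.
\end{theorem}

Without selfing and clones we have $F=0$, and the implication (b)$\Rightarrow$(a) is \cite[Theorem~1.1]{BLS}.

Theorem~\ref{thm:annealed} rests on a comparison at fixed $N$. With selfing, one multiple merger of the limit is completed over several generations, so we date each merger by its onset. Let $\widehat T_{ij}\le T_{ij}$ be the first generation from which on the ancestors of $i$ and $j$ always lie in the same individual. The \emph{backdated process} $\widehat\xi^{n,N}(m)\in\cE_n$ puts $i$ and $j$ in one block if $\widehat T_{ij}\le m$.

Let $\pi_b^N$ be the partition of $[b]$ obtained by taking the first genes of $b$ distinct children and grouping them according to the parent they come from. Define a Markov chain $\zeta^{n,N}$ on $\cE_n$ as follows. In each step the $b$ blocks are grouped according to a copy of $\pi_b^N$, and an independent copy of $F_N$ is drawn. Independently, each group merges with probability $F_N$, and is otherwise divided by fair coins into two parts, each of which merges. The initial state is as in Theorem~\ref{thm:annealed}, with $F_N$ in place of $F$. Applying this rule to all $N$ children shows that $\zeta^{n,N}$ is the ancestral process of a haploid Cannings model.

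\begin{theorem}\label{thm:haploid}
For every model with $\rho_N>0$, all $2\le n\le N$ and all $\xi_0\in\cS_n$, the laws of the entire paths satisfy
\[
\dtv\big(\widehat\xi^{n,N},\zeta^{n,N}\big)\le40\,n^3\tau_N,\qquad\text{and}\qquad c_N\,\EE\big[T_{ij}-\widehat T_{ij}\big]\le5\tau_N .
\]
The first bound has optimal order. There are $C_0>0$ and models without clones, with $\tau_N=1/(3N)$, for which the distance is at least $C_0\min\{1,n^3\tau_N\}$ whenever $N$ is large, $3\le n\le N$ and the genes are sampled from distinct individuals.
\end{theorem}

\begin{corollary}\label{cor:path}
Under condition (b) of Theorem~\ref{thm:annealed}, $(\widehat\xi^{n,N}(\lfloor t/c_N\rfloor))_{t\ge0}$ converges weakly in $D([0,\infty),\cE_n)$ to the $n$-$\Xi$-coalescent, and $(c_NT_{ij})_{i<j}$ converges in law to its coalescence times.
\end{corollary}

In the model of \cite{BLS} we have $\widehat\xi^{n,N}=\cd(\xi^{n,N})$, so this contains \cite[Corollary~1.2]{BLS}.
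\medskip

We now condition on the pedigree. Let $\cQ^{n,N}$ be the conditional law of $(c_NT_{ij})_{i<j}$ given the pedigree. It is a random probability measure on the compact space $[0,\infty]^{\binom n2}$. Two kinds of limits occur.

The first is the \emph{$(\Xi',H)$-coalescent}, where $H$ is an exchangeable sequence in $[0,1]$. Its environment consists of a copy $H^0$ of $H$ and an independent Poisson process on $(0,\infty)\times(\Delta\setminus\{\zero\})\times[0,1]^\NN$ with intensity
\[
dt\otimes\frac{2\,\Xi'(dx)}{(x,x)}\otimes\PP(H\in dh).
\]
Given the environment, the $i$-th pair of $\xi_0$ merges at time $0$ with probability $H_i^0$. At a point $(t,x,h)$, every block picks $i$ with probability $x_i$. The blocks that picked $i$ merge with probability $h_i$, and are otherwise divided by fair coins into two parts, each of which merges. In addition, any two blocks merge at rate $(1+\EE[H_1])\Xi'(\{\zero\})$. All these choices are independent.

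The second kind retains more of the pedigree. A \emph{pattern} is a multigraph with edges labelled by $[b]$ and unlabelled vertices, each lying on some edge. We draw $b$ distinct children as edges joining their parents, selfed children and clones being loops, and call this pattern $G^N_b$. An edge is \emph{isolated} if it meets no other edge. The \emph{trivial} pattern $G^\circ$ consists of isolated loops. A \emph{single merger} differs from $G^\circ$ in that two loops sit at one vertex. A \emph{single split} differs from it in that one isolated edge is not a loop.

A \emph{paintbox} is a probability law $w$ on the edges $\{i,j\}$ with $i\le j$ in $\NN$, the edges $\{i,*\}$, the edge $\{*,*\}$ and the loop $\{*\}$. Each star denotes a new vertex, used only once. Let $\sP_w$ be the law of the pattern formed by i.i.d.\ edges with law $w$. Let $\beta(w)$ be the probability of a non-loop, and $x_i(w)$ the probability that a uniformly chosen end of an edge is $i$. We number the vertices so that $x(w)\in\Delta$, and denote the set of paintboxes by $\cW$. The paintbox with $x=\zero$ and $\beta=0$ is called $w^\circ$. Given $a,\ell\ge0$ and a measure $\nu$ on $\cW\setminus\{w^\circ\}$ with
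\begin{equation}\label{eq:triple}
a+\int(x(w),x(w))\,\nu(dw)=2,\qquad\int\beta(w)\,\nu(dw)<\infty,
\end{equation}
put, for non-trivial patterns $G$ with $b$ edges,
\begin{equation}\label{eq:q}
q_b(G):=a\,\ind_{\{G\text{ is a single merger}\}}+\ell\,\ind_{\{G\text{ is a single split}\}}+\int\sP_w(G)\,\nu(dw).
\end{equation}
The \emph{$q$-graph} starts from the sampled individuals. When $b$ individuals are present, at rate $q_b(G)$ they are identified with the edges of $G$ and replaced by its vertices. The mean growth rate of $b$ is at most $b(\ell+\int\beta\,d\nu)$, so there is no explosion. The \emph{$q$-coalescent} has this graph as its environment. At each event every lineage independently moves to a uniformly chosen end of its edge. Lineages merge as soon as they lie in one individual, including at time $0$.

For an edge $i$ of a pattern, let $\mu_i$ be the uniform law on its ends. Put
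\[
\theta_i:=\sum_v\mu_i(v)^2\in\{1,\tfrac12\},\qquad\kappa(A):=\sum_v\prod_{i\in A}\mu_i(v)\quad(|A|\ge2),\qquad\kappa_{ij}:=\kappa(\{i,j\}).
\]
The quantity that separates the two kinds of limits is
\[
e_N:=\EE\big[(\kappa_{12}-\kappa_{13})^2\big],\qquad\text{computed for the pattern }G_3^N.
\]

\begin{theorem}\label{thm:quenched}
Let $\tau_N\to0$. Then $\cQ^{n,N}$ converges in distribution for all $n$ and $\xi_0\in\cS_n$ if and only if at least one of the following holds.
\begin{enumerate}[(I)]
\item Condition \eqref{eq:vague} holds, $H^N$ converges in law to some $H$, and $e_N=o(c_N+\beta_N)$.
\item For every $b$ and every non-trivial pattern $G$, $\PP(G_b^N=G)/c_N$ has a finite limit $q_b(G)$.
\end{enumerate}
The limit is the conditional law, given the environment, of the coalescence times of the $(\Xi',H)$-coalescent in case (I) and of the $q$-coalescent in case (II). In case (II) the rates have the form \eqref{eq:q}, and the limit laws determine them unless $e_N=o(c_N)$. Every subsequence has a further subsequence along which (I) or (II) holds.
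\end{theorem}

By Theorem~\ref{thm:annealed}, there is no $\cE_n$-valued limit unless $\tau_N\to0$. The remaining range has a simple description. In a \emph{marked} pattern each loop is marked as selfed or as a clone. A marked pattern is trivial if it consists of isolated clones.

\begin{proposition}\label{prop:rest}
Let $c_N\to0$ and $\tau_N\not\to0$. The finite-dimensional distributions of the process $(\xi^{n,N}(\lfloor t/c_N\rfloor))_{t\ge0}$ converge for all $n$ and $\xi_0$ if and only if the probability of every non-trivial marked pattern, divided by $c_N$, has a finite limit. In that case their conditional versions given the pedigree converge in distribution. With $c_N$ replaced by $1$, both conclusions hold for every sequence of models.
\end{proposition}

Section~\ref{sec:discussion} relates these results to the literature. Section~\ref{sec:examples} contains examples, and the proofs of the main results are in Section~\ref{sec:proofs}.

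\subsection{Discussion}\label{sec:discussion}

The limits of haploid Cannings models were classified by M\"ohle and Sagitov \cite{MS01}. The measure $\Xi$ is due to Schweinsberg \cite{Sch}, and criteria of the type \eqref{eq:vague} are due to Sagitov \cite{Sag}. Diploid models without selfing were treated in \cite{MS03} for fixed couples and in \cite{BLS} in general. In that setting the necessity of \eqref{eq:vague} is also known, see \cite{ABFW}. For the Wright--Fisher model with a fixed selfing probability $s$, Nordborg and Donnelly \cite{ND} and M\"ohle \cite{Moh} obtained Kingman's coalescent with the coefficient $F=s/(2-s)$. The idea of a fast phase inside individuals comes from these papers. Coalescence times under facultative sex are studied in \cite{HWA}.

Conditional limits given the pedigree were first proved by Tyukin \cite{Tyu} and by Diamantidis, Fan, Birkner and Wakeley \cite{DFBW}. Three later papers are closest to Theorem~\ref{thm:quenched}.
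\begin{itemize}
\item Alberti, Birkner, Fan and Wakeley \cite{ABFW} treat the model of \cite{BLS}. Their limit is the $(\Xi',H)$-coalescent with $H\equiv0$.
\item Newman, Wakeley and Fan \cite{NWF} treat two genes in a Moran model with selfing. They identify the regimes of partial selfing, limited outcrossing and negligible outcrossing, as well as the role of the number of selfing generations behind an individual.
\item Fan, Newman and Wakeley \cite{FNW} give sufficient conditions for averaged and conditional convergence in an exchangeable model with overlapping generations, in which offspring are selfed independently with a probability tending to one. In their limiting graphs individuals split one at a time, which corresponds to $\nu(\beta>0)=0$ in \eqref{eq:q}.
\end{itemize}

We use the method of conditionally independent loci from \cite{DFBW,ABFW,New}. Our paintboxes are those of edge exchangeable random graphs \cite{CD,Jan}. Population structure, as in \cite{New}, and linkage are not considered here.

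We add three remarks on the results.
\begin{enumerate}[1.]
\item Selfing changes more than the initial state and the speed of the limit. By \eqref{eq:Xi} it changes the shape of the multiple mergers. Parents of simultaneous large families have experienced the same history of selfing rates, and this is why higher moments of $F$ appear.
\item We have $e_N\le2\EE[\kappa_{12}]=4c_N$. Hence the last condition in (I) holds whenever $\beta_N/c_N\to\infty$. For such models without clones, averaged and conditional convergence are equivalent by Lemma~\ref{lem:S}. If $\beta_N=O(c_N)$, the condition holds only in a degenerate situation: in the limit, every merger event replaces the whole population by one family of selfed sibs, full sibs or half sibs. See \eqref{eq:eq}.
\item The main difficulty in the necessity part of Theorem~\ref{thm:quenched} is that an outcrossing event need not cause any merger, so it is not directly visible in the coalescence times. Lemma~\ref{lem:identify} recovers such events from their effect on later mergers.
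\end{enumerate}

\section{Examples}\label{sec:examples}

In the examples we check \eqref{eq:vague} through the equivalent condition \eqref{eq:pirates} on $\pi_b^N$.

\subsection{A fluctuating selfing rate and occasional large families}
In a \emph{Wright--Fisher generation} we first draw a random $\sigma\in[0,1]$. Each child is then independently selfed by a uniform parent with probability $\sigma$, and otherwise has a uniform pair of distinct parents. If all generations are of this kind, then $c_N=1/(2N)$ and $\Xi'=\delta_\zero$. The limit is Kingman's coalescent with rate $1+\EE[F]=2/(2-\EE[\sigma])$.

Now suppose that, with probability $N^{-1/2}$, a uniformly chosen couple produces $\lfloor\psi N\rfloor$ of the children, where $\psi\in(0,1)$. Omitting zero entries, we have $\Xi'=\delta_{(\psi/2,\psi/2)}$, and \eqref{eq:Xi} gives
\[
\Xi=2\EE[F^2]\,\delta_{(\frac\psi2,\frac\psi2)}+3\EE[F(1-F)]\,\delta_{(\frac\psi2,\frac\psi4,\frac\psi4)}+\EE[(1-F)^2]\,\delta_{(\frac\psi4,\frac\psi4,\frac\psi4,\frac\psi4)}.
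\]
If $\sigma=1/2$, then $\EE[F]=1/3$ and $\EE[F^2]=1/9$. If $\sigma$ is uniform on $\{0,1\}$, then $\EE[F]=1/3$ and $\EE[F^2]=5/21$, by \eqref{eq:Fmoments}. Thus the mean selfing rate and $\Xi'$ do not determine the limit.

\subsection{Episodic outcrossing}
Fix $\gamma>0$ and $z\in(0,1]$. Take Wright--Fisher generations with $\sigma=1-z$ with probability $\gamma/(2N)$, and $\sigma=1$ otherwise. The averaged limit is Kingman's coalescent with rate $2$, for all $\gamma$ and $z$. Condition (II) holds with $a=2$, $\ell=0$ and $\nu=\gamma\delta_w$, where $x(w)=\zero$ and $\beta(w)=z$. In the graph, episodes occur at rate $\gamma$, and in each of them every individual splits with probability $z$.

By Theorem~\ref{thm:quenched}, different pairs $(\gamma,z)$ give different conditional limits. Let $(\gamma,z)$ alternate between $(1,1)$ and $(2,1/2)$ with the parity of $N$. Then the averaged laws converge and $\beta_N/c_N=1$ for all $N$, but conditional convergence fails.

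\subsection{Realising the limits}

\begin{proposition}
Every probability measure $\Xi'$ on $\Delta$, together with every limit law for $S_N$, arises from models without clones with $c_N\to0$ and $\beta_N/c_N\to\infty$. Every triple $(a,\ell,\nu)$ satisfying \eqref{eq:triple} arises in (II) from models without clones with $c_N\to0$.
\end{proposition}

\begin{proof}
First let $a=0$ and let $\nu$ have finite mass $|\nu|$. With probability $|\nu|N^{-1/2}$, draw $w$ from $\nu/|\nu|$, sample $N$ edges from $w$, and give the vertices independent uniform labels in $[N]$. Each edge is a child, which is selfed if its ends have the same label. Otherwise take a Wright--Fisher generation with parameter $\sigma_N$. In the first case the law of $G_b^N$ given $w$ tends to $\sP_w$. In the second, two given children share a parent with probability $O(1/N)$. Hence $c_N\sim N^{-1/2}$.

The choice $\sigma_N=1-\ell N^{-1/2}$ gives the triple $(0,\ell,\nu)$. The choice $\sigma_N=\min\{S,1-N^{-1/4}\}$ gives $S_N\to S$ in law, $\beta_N/c_N\to\infty$ and $2\Xi'(dx)=(x,x)\,\nu(x(w)\in dx)$.

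For a general triple, restrict $\nu$ to $\{x_1+\beta>\varepsilon\}$. Add the mass $a\varepsilon^{-2}$ at the paintbox with $x=(\varepsilon,0,\dots)$ and $\beta=0$, and multiply the resulting measure by a constant so that \eqref{eq:triple} holds with $a=0$. The rates converge as $\varepsilon\downarrow0$, so a diagonal sequence of models has the required limit. For a given $\Xi'$, start from $a=2\Xi'(\{\zero\})$ and the measure $2\Xi'(dx)/(x,x)$ on paintboxes with $\beta=0$.
\end{proof}

\section{Proofs}\label{sec:proofs}

We often drop the indices $n,N$ from processes. Except in the proof of (a)$\Rightarrow$(b) and in Section~\ref{sec:rest}, we assume $\rho_N>0$. We repeatedly use the following standard fact. Suppose that chains on a finite set have convergent initial laws and transition matrices $I+c_NA+o(c_N)$, where $c_N\to0$. Then their jump chains and rescaled holding times converge to those of the chain with generator $A$. In particular, the rescaled chains converge in the Skorohod space.

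\subsection{Proof of Theorems~\ref{thm:annealed} and \ref{thm:haploid} and Corollary~\ref{cor:path}}

\subsubsection{The pair coalescence probability}

\begin{lemma}\label{lem:cN}
For the pattern $G_2^N$ we have $\EE[\kappa_{12}]=2c_N$ and
\begin{equation}\label{eq:kappa}
\EE[\kappa_{12}\mid V,W]=\frac{N(X^N,X^N)-1+B_N/2}{N-1}.
\end{equation}
Moreover, \eqref{eq:cN} holds and $\beta_N\le4Nc_N$.
\end{lemma}

\begin{proof}
Given the pattern, genes of two distinct children come from the same parent with probability $\kappa_{12}$, and then merge with probability $1/2$. In the pattern of all $N$ children, $\sum_k\mu_k(i)=V_i/2$ and $\sum_k\theta_k=N(1-B_N/2)$. Therefore
\[
\sum_{k\ne l}\kappa_{kl}=N^2(X^N,X^N)-N(1-B_N/2),
\]
which gives \eqref{eq:kappa}. The remaining claims follow from $N\EE[(X^N,X^N)]=1+\mathrm{Var}[V_1]/4\ge1$.
\end{proof}

\subsubsection{Comparison with the haploid model}

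For later use we work with $L\ge1$ loci, that is, with $L$ independent realisations of inheritance in the same pedigree and for the same sampled individuals. Assume $M:=nL\le N$. The state $\xi(m)$ consists of $L$ partitions together with the grouping of all their blocks (\emph{lineages}) into individuals. It is a Markov chain, with transition matrix $\Pi$, say. Let $\cD$ be the set of \emph{dispersed} states, in which all lineages lie in distinct individuals. We identify $\cD$ with $\cE_n^L$.

A \emph{collision} occurs if two lineages from distinct individuals move to the same parent. From any state, this has probability at most $\binom M2 2c_N\le M^2c_N$. Put $u_m:=\PP(\xi(m)\notin\cD)$.

\begin{lemma}\label{lem:occupation}
Let $\rho=\rho_N$ if $L=1$ and $\rho=\beta_N/2$ if $L\ge2$, and assume $\rho>0$. Then
\begin{equation}\label{eq:um}
u_m\le M^2\big((1-\rho)^m+c_N/\rho\big).
\end{equation}
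If $L=1$, then also $\sum_{m\ge0}u_m\le5n/(2\rho_N)$.
\end{lemma}

\begin{proof}
Fix two of the $M$ sampled genes, and let $v_m$ be the probability that their ancestors in generation $m$ are distinct lineages in one individual. Such lineages merge or separate with probability at least $\rho$. Lineages in distinct individuals come together with probability $2c_N$. So $v_{m+1}\le(1-\rho)v_m+2c_N$, and summing over the choices of two genes gives \eqref{eq:um}.

Let $L=1$, and let $\xi(m)$ have $b_m$ blocks and $p_m$ pairs. Let $k_m$ be the number of parents that receive lineages from at least two children in the next step. A pair at time $m+1$ either lies in such a parent or is an old pair that has neither merged nor separated. In each of the $k_m$ parents, two given lineages from distinct children merge with probability $1/2$. Hence, conditionally on $\xi(m)$,
\[
\EE[p_{m+1}]\le(1-\rho_N)p_m+\EE[k_m],\qquad\EE[b_{m+1}]\le b_m-\tfrac12\EE[k_m].
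\]
So the mean of $p_m+2b_m$ decreases by at least $\rho_N\EE[p_m]\ge\rho_Nu_m$ in each step. It starts from at most $5n/2$.
\end{proof}

Define a kernel $R$ from all states to $\cD$ as follows. Give the occupied individuals the marks $H^N_1,H^N_2,\dots$, using a fresh copy of $H^N$. Whenever the $i$-th individual carries two lineages of the same locus, merge them with probability $H_i^N$, independently over individuals and loci. Then forget the grouping.

Let $\zeta$ be the chain on $\cD$ with initial law $R(\xi(0),\cdot)$ and transition matrix $\Pi R$. For $L=1$ this is $\zeta^{n,N}$, because the $H_i^N$ are conditionally independent with mean $F_N$.

\begin{lemma}\label{lem:harmonic}
For every state $\eta$ we have $\dtv\big(\Pi R(\eta,\cdot),R(\eta,\cdot)\big)\le(5+8L)M^2c_N$.
\end{lemma}

\begin{proof}
Let $\eta$ occupy $j\le M$ individuals. Under $\Pi$ these are distinct uniformly chosen children $J_1,\dots,J_j$. Let $\Pi'$ be the kernel which uses the types of these children but treats parents of different children as distinct. It can be coupled to agree with $\Pi$ unless there is a collision.

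Let $\Pi''$ be defined like $\Pi'$, using the types of independent uniform children $I_1,\dots,I_j$. These types are conditionally i.i.d.\ given $(B_N,S_N)$. Prefixing a type to a sequence with $U$ selfings before the first outcrossing changes $U$ to $0$, $U+1$ or $U$, according as the new type is outcrossed, selfed or a clone. Under $\Pi''R$, a pair in such a child stays unmerged with probability $1$, $2^{-U-1}$ or $2^{-U}$ respectively, independently over loci. Hence $\Pi''R=R$.

It remains to compare $\Pi'R$ and $\Pi''R$. Put $J_k=I_k$ unless $I_k\in\{J_1,\dots,J_{k-1}\}$, in which case choose $J_k$ uniformly outside this set. Then $\PP(I_k\ne J_k)=(k-1)/N$. Given this event, each of $I_k,J_k$ is a uniform child. Use the same marks and the same coins for $R$ in both kernels, attached to the indices $k$, and the same inheritance coins wherever the types agree. The outcomes for index $k$ can differ only if $I_k\ne J_k$ and one of the following happens.
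\begin{itemize}
\item One of $I_k,J_k$ is outcrossed. This has conditional probability at most $2\beta_N$.
\item One is selfed, the other is a clone, and at some locus the coin used by $R$ does not prescribe a merger. This has conditional probability at most $2s_NL(1-\EE[F_N])=2Ls_N\beta_N/\rho_N\le4L\beta_N$.
\end{itemize}
Altogether the distance is at most $M^2c_N+\frac{M^2}{2N}(2+4L)\beta_N$. Now use $\beta_N\le4Nc_N$.
\end{proof}

\begin{lemma}\label{lem:compare}
Let $\widehat\xi$ be the $L$-tuple of backdated processes. For every $r\ge0$,
\[
\dtv\big((\widehat\xi(m))_{m\le r},(\zeta(m))_{m\le r}\big)\le(7+8L)M^2c_N\sum_{m<r}u_m+u_r.
\]
\end{lemma}

\begin{proof}
For $k\ge0$ define a path $Z^k$ in $\cD$ as follows. Run $\xi$ up to time $k$, draw $Z^k(k)$ from $R(\xi(k),\cdot)$, and continue with the matrix $\Pi R$. For $m<k$, put two genes in the same block of $Z^k(m)$ if they are in the same block of $Z^k(k)$ and their ancestors share an individual at all times $m,\dots,k$. Then $Z^0$ has the law of $\zeta$. Also, $Z^r$ agrees with $\widehat\xi$ up to time $r$ on the event $\{\xi(r)\in\cD\}$.

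We compare $Z^k$ and $Z^{k+1}$ given $\xi(0),\dots,\xi(k)$, with $\xi(k)=\eta$. In both paths, the part before time $k$ is the same function of this history and of the value at time $k$. In both, the part after time $k+1$ is a $\Pi R$-chain. So it suffices to compare the joint laws of the values at times $k$ and $k+1$.

If $\eta\in\cD$, then in both paths the first value is $\eta$ and the second has law $\Pi R(\eta,\cdot)$. For general $\eta$, in each path the two values are equal unless a collision occurs in the step from $k$ to $k+1$. Moreover, $Z^k(k)$ has law $R(\eta,\cdot)$ and $Z^{k+1}(k+1)$ has law $\Pi R(\eta,\cdot)$. Lemma~\ref{lem:harmonic} therefore gives $\dtv(Z^k,Z^{k+1})\le(7+8L)M^2c_Nu_k$. Sum over $k<r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:haploid}]
Take $L=1$ and let $r\to\infty$ in Lemma~\ref{lem:compare}. By Lemma~\ref{lem:occupation}, the distance is at most $15n^2c_N\cdot5n/(2\rho_N)\le40n^3\tau_N$. The difference $T_{ij}-\widehat T_{ij}$ is at most the total time for which the ancestors of $i$ and $j$ form a pair. Lemma~\ref{lem:occupation} with $n=2$ bounds its mean by $5/\rho_N$.

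For the lower bound, consider the following model. With probability $1/2$ every parent has exactly one child, by selfing. Otherwise all children independently choose a uniform pair of distinct parents. Then $c_N=1/(4N)$, $\rho_N=3/4$ and $\EE[F_N]=1/3$. Suppose first that $\varepsilon:=n^3/N$ is small. Implied constants below are absolute. Put
\[
y_b:=\binom b2(1+\EE[F_N])c_N=\binom b2\frac1{3N},\qquad y:=\sum_{b=2}^{n-1}y_b=\binom n3\tau_N .
\]
Let $E$ be the set of paths that jump in two consecutive generations.

Given that a collision occurs among $b$ dispersed lineages, it involves more than two of them with probability $O(b^2/N)$. Hence $\zeta$ leaves a state with $b$ blocks with probability $(1+O(b^2/N))y_b$ per step, and all its jumps are binary with probability $1-O(\varepsilon)$. Its holding times are independent given the jump chain, so
\begin{equation}\label{eq:lower1}
\PP(\zeta\in E)\ge(1-O(\varepsilon))\,y .
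\end{equation}

If $\widehat\xi$ jumps at times $m$ and $m+1$, then both steps contain a collision and so are outcrossing steps. Such steps separate all pairs, so $\widehat\xi=\cd(\xi)$ at times $m-1$ and $m$. Let $A_b$ be the event that the number of blocks of $\xi$ drops to $b$ in an outcrossing step. Given the past up to that step, $\widehat\xi$ jumps in the next one with probability at most $y_b$, by a union bound over pairs of lineages. Thus
\[
\PP(\widehat\xi\in E)\le\sum_{b=2}^{n-1}y_b\,\PP(A_b).
\]

The probability that a collision ever occurs from a non-dispersed state is at most $n^2c_N\sum_mu_m=O(\varepsilon)$. From a dispersed state, the probability of a collision involving more than two lineages is $O(n^2/N)$ times that of a merger. There are fewer than $n$ merger steps, so such a collision ever occurs with probability $O(\varepsilon)$. Outside these two events, $\xi$ visits a dispersed state with $b+1$ blocks.

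From the first such visit, the following happens with probability $1/8-O(\varepsilon)$: the next collision involves two lineages only, they do not merge at once, and they merge by selfing in the following step. This excludes $A_b$. Hence $\PP(\widehat\xi\in E)\le(7/8+O(\varepsilon))y$.

Together with \eqref{eq:lower1}, this shows that the distance is at least $y/16\ge n^3\tau_N/432$ when $n^3\le\varepsilon_0N$, for an absolute $\varepsilon_0>0$. Both processes are consistent under restriction to subsamples, so the distance is non-decreasing in $n$. This covers larger $n$.
\end{proof}

\subsubsection{Transition probabilities and the limit}

\begin{lemma}\label{lem:pirates}
Every subsequence has a further subsequence along which \eqref{eq:vague} holds. Condition \eqref{eq:vague} is equivalent to
\begin{equation}\label{eq:pirates}
\PP(\pi_b^N=\pi)/c_N\longrightarrow\lambda_b^{2\Xi'}(\pi)\quad\text{for all $b$ and all $\pi$ with fewer than $b$ blocks.}
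\end{equation}
\end{lemma}

\begin{proof}
We follow the haploid argument of \cite{MS01,Sag}. By \eqref{eq:kappa}, $\EE[(X^N,X^N)-1/N]\le2c_N$, and the integrand is non-negative. For $N\ge2/\varepsilon^2$ this gives
\begin{equation}\label{eq:tight}
\PP(X_1^N>\varepsilon)\le4c_N/\varepsilon^2,
\end{equation}
and then $\limsup_N\EE[(X^N,X^N);X_1^N>\varepsilon]/(2c_N)\le1$. The first claim follows, after putting the missing mass of $\Xi'$ at $\zero$.

Assume \eqref{eq:vague} and choose $\varepsilon>0$ with $\Xi'(x_1=\varepsilon)=0$. Given $(V,W)$, sampling children with replacement would give the law $\sP_{X^N}$, and this changes probabilities by at most $b^2/N$. The map $x\mapsto\sP_x(\pi)$ is continuous, because dropping the coordinates beyond $k$ changes it by at most $b^2\sum_{i>k}x_i^2\le b^2/k$. Using \eqref{eq:tight} we obtain
\[
\frac1{c_N}\PP(\pi_b^N=\pi,\ X_1^N>\varepsilon)\longrightarrow\int_{\{x_1>\varepsilon\}}\sP_x(\pi)\frac{2\Xi'(dx)}{(x,x)} .
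\]
Take $b=2$ and subtract from the total $2$. It follows that the probability that $X_1^N\le\varepsilon$ and two given genes share a parent is $(2\Xi'(x_1\le\varepsilon)+o(1))c_N$.

On $\{X_1^N\le\varepsilon\}$ and given the other sampled genes, a further gene comes from a specified parent with probability at most $N\varepsilon/(N-b)$. So the probability that $X_1^N\le\varepsilon$ and two different pairs each share a parent is $O(\varepsilon c_N)$. Letting $\varepsilon\downarrow0$ proves \eqref{eq:pirates}. The converse follows by passing to subsequences, since the rates determine $\Xi'$.
\end{proof}

\begin{lemma}\label{lem:S}
If $H^N$ converges in law, then so does $F_N$. For models without clones, convergence in law of any one of $S_N$, $H^N$ and $F_N$ implies that of the other two.
\end{lemma}

\begin{proof}
The first claim follows from $\EE[F_N^k]=\EE[H_1^N\cdots H_k^N]$. Without clones,
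\[
\PP(U_1\ge k_1,\dots,U_j\ge k_j)=\prod_{m\ge1}\EE\big[S_N^{\#\{i:\,k_i\ge m\}}\big],
\]
so convergence of $S_N$ implies that of $H^N$. Separating the factor $S^{(1)}$ in \eqref{eq:F} gives
\begin{equation}\label{eq:Fmoments}
\EE[F_N^k]=2^{-k}\,\EE[S_N^k]\,\EE[(1+F_N)^k],
\end{equation}
so convergence of $F_N$ implies that of $S_N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:annealed} and Corollary~\ref{cor:path}]
Assume (b), so that $c_N\le\tau_N\to0$. Let $k_F(\pi',\pi)$ be the probability of obtaining $\pi$ when, given $F$, each block of $\pi'$ is kept with probability $F$ and is otherwise divided by fair coins. This is the mean of a polynomial in $F$. By Lemma~\ref{lem:pirates}, the probability that $\zeta$ merges $b$ blocks according to $\pi$, divided by $c_N$, tends to
\begin{equation}\label{eq:triangular}
\sum_{\pi'}\lambda_b^{2\Xi'}(\pi')\,k_F(\pi',\pi)=\lambda_b^\Xi(\pi),
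\end{equation}
where the sum is over $\pi$ and its coarsenings. The equality holds because dividing a $\sP_x$-partition in this way gives the law $\EE[\sP_{\varphi_F(x)}]$, and a block of size two stays intact with probability $(1+\EE[F])/2$.

The initial laws converge as well, so the rescaled chain $\zeta$ converges to the stated coalescent. Theorem~\ref{thm:haploid} now gives Corollary~\ref{cor:path}. We have $\xi(m)=\widehat\xi(m)$ whenever $\xi(m)\in\cD$, and $u_{\lfloor t/c_N\rfloor}\to0$ for $t>0$ by \eqref{eq:um}. This proves (a).

Assume (a). The two genes of one individual still form a pair at time $\lfloor t/c_N\rfloor$ with probability at least
\begin{equation}\label{eq:stay}
(1-\rho_N)^{\lfloor t/c_N\rfloor}\ge1-t/\tau_N .
\end{equation}
This probability tends to $0$ for every $t>0$, so $\tau_N\to0$. Every subsequence therefore has a further subsequence along which (b) holds. It remains to show that the limit processes determine $\Xi'$ and the law of $F$.

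If both genes of $k$ individuals are sampled, the probability that all $k$ pairs have merged in the limit process tends to $\EE[F^k]$ as $t\downarrow0$. This determines the law of $F$. Samples from distinct individuals determine the rates $\lambda_b^\Xi$. The linear system \eqref{eq:triangular} is triangular with respect to coarsening, with diagonal entries $k_F(\pi,\pi)\ge2^{-b}$. So it determines the rates $\lambda_b^{2\Xi'}$, and hence $\Xi'$. This proves (b). The last sentence of the theorem follows from Lemma~\ref{lem:S}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:quenched}}

Throughout this section $\tau_N\to0$. By the Stone--Weierstrass theorem, random probability measures $\cQ_N$ on a compact metric space converge in distribution to $\cQ$ if and only if $\EE[\cQ_N^{\otimes L}]\to\EE[\cQ^{\otimes L}]$ weakly for every $L$. In our setting $\EE[(\cQ^{n,N})^{\otimes L}]$ is the joint law of the rescaled coalescence times at $L$ loci. By Theorem~\ref{thm:haploid} we may replace these times by the backdated ones.

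\subsubsection{Frequent outcrossing}

\begin{lemma}\label{lem:frequent}
Suppose that $\beta_N/c_N\to\infty$, that \eqref{eq:vague} holds and that $H^N\to H$ in law. Then $\cQ^{n,N}$ converges in distribution to the conditional law given by the $(\Xi',H)$-coalescent.
\end{lemma}

\begin{proof}
Fix $L\ge2$ and $t>0$. By \eqref{eq:um} and Lemma~\ref{lem:compare}, the distance between $\widehat\xi$ and $\zeta$ up to time $\lfloor t/c_N\rfloor$ is at most a constant times
\[
(1+t)\,c_N/\beta_N+(1-\beta_N/2)^{\lfloor t/c_N\rfloor},
\]
which tends to $0$. So it suffices to find the limit of $\zeta$.

In one step of $\zeta$, the $b$ lineages of all loci are grouped according to $\pi_b^N$, and the $i$-th group receives the mark $H_i^N$. Independently at each locus, the lineages in this group merge with probability $H_i^N$ and are otherwise divided by fair coins. Given $\pi_b^N$, the transition probabilities are means of polynomials in the marks, so they converge. The same is true of the initial law. By \eqref{eq:pirates}, the rescaled chain converges to the chain which groups the lineages according to $\pi$ at rate $\lambda_b^{2\Xi'}(\pi)$ and then applies the same rule with a fresh copy of $H$.

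Now run $L$ conditionally independent $(\Xi',H)$-coalescents in one environment. Attach to each Poisson point independent choices for all $M$ labels, and let a block use those of its least label. The points at which two labels pick the same $i$ form a Poisson process of rate at most $M^2$. Thus the construction is well defined, and the $L$ coalescents together form a Markov chain.

The Poisson points produce the integral term of $\lambda_b^{2\Xi'}$. The remaining term groups two lineages at rate $2\Xi'(\{\zero\})$. This has no effect if they belong to different loci, and otherwise merges them with probability $(1+\EE[H_1])/2$. So the two chains have the same generator. Their initial laws also agree.
\end{proof}

\subsubsection{Rare outcrossing}

Give $\cW$ the topology of convergence of the coordinates $x_i(w)$, $\beta(w)$ and $w(\{i,j\})$, $i\le j$. Let $w^{(k)}$ be obtained from $w$ by replacing all vertices beyond $k$ by stars, with loops remaining loops. Its weights are affine functions of finitely many coordinates. A family of coordinates with $x\in\Delta$ comes from a paintbox if and only if these weights are non-negative for all $k$. Hence $\cW$ is compact.

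Two edges share the vertex $i$ with probability at most $4x_i^2$. So for patterns with $b$ edges, $|\sP_w(G)-\sP_{w^{(k)}}(G)|\le2b^2/k$. Hence $w\mapsto\sP_w(G)$ is continuous.

\begin{lemma}\label{lem:qrates}
Let $\beta_N=O(c_N)$. Every subsequence has a further subsequence along which (II) holds with rates of the form \eqref{eq:triple}--\eqref{eq:q}. Along it, $H^N\to(1,1,\dots)$ in law and \eqref{eq:vague} holds with
\[
\Xi'(\{\zero\})=a/2,\qquad2\Xi'(dx)/(x,x)=\nu(x(w)\in dx)\quad\text{on }\Delta\setminus\{\zero\}.
\]
\end{lemma}

\begin{proof}
Let $w^N\in\cW$ be the empirical law of the $N$ children, viewed as edges, with the parents ranked by $V_i$. Then $x(w^N)=X^N$ and $\beta(w^N)=B_N$. Write $|w|:=x_1(w)+\beta(w)$. By \eqref{eq:tight} and Markov's inequality, $\PP(|w^N|>\varepsilon)=O(c_N)$ for each $\varepsilon>0$.

Let $A$ be the event that edges $1$ and $2$ are loops at one vertex, so that $\PP(G_2^N\in A)\le2c_N$. Pass to a subsequence along which $\PP(w^N\in\cdot)/c_N$ converges vaguely on $\cW\setminus\{w^\circ\}$ to some $\nu$, and along which $\PP(G_2^N\in A)/c_N$ and $\beta_N/c_N$ converge. For $\varepsilon$ outside a countable set, comparison with sampling with replacement gives
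\begin{equation}\label{eq:bigpart}
\frac1{c_N}\PP(G_b^N=G,\ |w^N|>\varepsilon)\longrightarrow\int_{\{|w|>\varepsilon\}}\sP_w(G)\,\nu(dw).
\end{equation}
Consequently $\PP(G_2^N\in A,\ |w^N|\le\varepsilon)/c_N$ and $\EE[B_N;|w^N|\le\varepsilon]/c_N$ converge too. As $\varepsilon\downarrow0$, their limits decrease to numbers $a$ and $\ell$.

Call a non-loop, or a pair of edges with a common vertex, a \emph{defect}. A given defect has probability at most $\max\{\beta_N,8c_N\}=O(c_N)$. Two different defects can be ordered so that the second involves an edge which the first does not. On $\{|w^N|\le\varepsilon\}$ and given the other edges, this edge is a non-loop or meets a specified edge with probability at most $4N\varepsilon/(N-b)$. So the probability that $|w^N|\le\varepsilon$ and $G_b^N$ has at least two defects is $O(\varepsilon c_N)$.

The patterns with exactly one defect are the single mergers and the single splits. Letting $\varepsilon\downarrow0$ in \eqref{eq:bigpart} therefore yields \eqref{eq:q}. The relations $\EE[\kappa_{12}]=2c_N$ and $\beta_N=O(c_N)$ give \eqref{eq:triple}. The formula for $\Xi'$ follows by projecting $\nu$ to $x$. Finally, $1-\EE[H_1^N]=\beta_N/\rho_N=O(\tau_N)$.
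\end{proof}

\begin{lemma}\label{lem:rare}
Under (II), $\cQ^{n,N}$ converges in distribution to the conditional law given by the $q$-coalescent.
\end{lemma}

\begin{proof}
The case $b=1$ of (II) gives $\beta_N=O(c_N)$. So $q$ has the form \eqref{eq:q}, and $s_N/c_N\to\infty$ because $\tau_N\to0$.

Follow all pedigree ancestors of the sampled individuals, and call a step an \emph{event} if their pattern is non-trivial. By (II), for each $r$ the rescaled times and the patterns of the first $r$ events converge in law to those of the $q$-graph. Events that never occur in the limit are given time $\infty$. Since the $q$-graph does not explode, it suffices to work up to the $r$-th event. Up to and including this event there are at most $2^rn$ ancestors.

Between events each lineage follows its individual. At an event, lineages of one locus that lie in distinct individuals choose ends independently and uniformly. Different loci choose independently. So the $L$ backdated processes can be coupled to agree with $L$ independent systems of coalescing walks on the discrete graph, provided that every pair present at time $0$ or just after an event merges before the next event.

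In each step a given pair merges with probability $s_N/2$, while an event has probability $O(c_N)$. Hence the proviso fails with probability $O(c_N/s_N)\to0$, where the constant depends on $n,L,r$. The joint laws at $L$ loci therefore converge.
\end{proof}

\subsubsection{Recovering the graph from the genealogies}

For an edge with law $w$, let $\bar\mu$ be the restriction to $\NN$ of the uniform law on its ends. This random vector has mean $x(w)$. Let $\Sigma_w$ be its covariance matrix, and let $\|\Sigma_w\|^2$ be the sum of the squared entries. Under $\sP_w$ we have $\kappa_{ij}=(\bar\mu_i,\bar\mu_j)$. So under (II), $e_N/c_N$ converges to
\begin{equation}\label{eq:eq}
e(q):=\sum_Gq_3(G)(\kappa_{12}-\kappa_{13})^2=2a+2\int\Big(\|\Sigma_w\|^2+\big(x(w),\Sigma_wx(w)\big)\Big)\,\nu(dw).
\end{equation}
Thus $e(q)=0$ if and only if $a=0$ and $\bar\mu=x(w)$ almost surely, for $\nu$-almost every $w$.

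For a sample from distinct individuals, let $K_t(A)$ be the conditional probability, given the environment, that all lineages in $A$ have merged by time $t$. It is a function of the conditional law of the coalescence times. We write $K_t(i,j):=K_t(\{i,j\})$, with $K_t(i,i)=1$.

For a pattern $G$ with $b$ edges, start a $q$-graph from its vertices and put
\[
K^G_t(i,j):=\sum_{u,v}\mu_i(u)\mu_j(v)K_t(u,v),\qquad i\ne j .
\]
For a bounded measurable function $g$ of such arrays, let $h_t(G):=\EE[g(K_t^G)]$. The next lemma shows that later mergers reveal whether isolated edges are loops.

\begin{lemma}\label{lem:detect}
Let $e(q)>0$ and $k\ge1$. There are $b\ge2k$, a function $g$ and numbers $\alpha(t)>0$ such that
\[
\lim_{t\downarrow0}\frac{h_t(G)}{\alpha(t)}=\theta_1\theta_2\cdots\theta_{2k}
\]
for every pattern $G$ that consists of $b$ isolated edges.
\end{lemma}

\begin{proof}
\emph{Case 1: $\nu(\Sigma_w\ne0)>0$.} Let $b=6k$. Divide $[b]$ into $k$ groups $(i,i',i'',j,j',j'')$, where the $r$-th group has $i=2r-1$ and $j=2r$. Let $g(K)$ be the product over the groups of
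\[
D:=\big(K(i,j)-K(i',j)-K(i,j')+K(i',j')\big)\big(K(i,j)-K(i'',j)-K(i,j'')+K(i'',j'')\big).
\]
Since $g(0)=0$, only histories with exactly one event contribute to $h_t(G)$, up to $O(t^2)$.

Suppose that the pattern of this event has law $\sP_w$. Then $K^G_t(i,j)=(m_i,m_j)$, where $m_i$ is the average of $1/\theta_i$ independent copies of $\bar\mu$. The $m_i$ are independent, with mean $x(w)$ and covariance $\theta_i\Sigma_w$. Therefore
\[
\EE[D]=\EE\big[(m_i-m_{i'},m_j-m_{j'})\,(m_i-m_{i''},m_j-m_{j''})\big]=\theta_i\theta_j\|\Sigma_w\|^2,
\]
and different groups are independent.

A single split gives $D=0$. A single merger gives $D\ne0$ only if it joins an end of edge $i$ to an end of edge $j$. There are $1/(\theta_i\theta_j)$ such mergers, and each gives $D=(\theta_i\theta_j)^2$. The claim follows with
\[
\alpha(t)=t\Big(a\ind_{\{k=1\}}+\int\|\Sigma_w\|^{2k}\,\nu(dw)\Big).
\]

\emph{Case 2: $\Sigma_w=0$ for $\nu$-almost every $w$.} Then $a>0$. Every event is a single merger, or has only isolated edges, or has a vertex common to all edges. Let $b=2k+2$ and
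\[
g(K):=\ind_{\{K(2k+1,\,2k+2)=0\}}\prod_{r=1}^kK(2r-1,2r)^2 .
\]
If $g(K_t^G)\ne0$, no event of the third kind has occurred, and the edges $2r-1$ and $2r$ are connected in the graph for every $r\le k$. A single merger lowers the number of connected components by at most one, and events with isolated edges do not lower it. So at least $k$ mergers are needed.

More than $k$ events occur with probability $O(t^{k+1})$. If there are exactly $k$, then for each $r$ one of them joins an end of edge $2r-1$ to an end of edge $2r$. A specified set of $k$ such mergers, and nothing else, occurs with probability $(at)^k(1+O(t))$. Summing over the choices of ends as in Case~1 gives the claim with $\alpha(t)=(at)^k$.
\end{proof}

\begin{lemma}\label{lem:identify}
Let $q$ and $q'$ have the form \eqref{eq:q}, with $e(q)>0$. If the process $(K_t)_{t\ge0}$ has the same law under $q$ and $q'$ for every sample size, then $q=q'$.
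\end{lemma}

\begin{proof}
Formula \eqref{eq:q} defines a $\sigma$-finite measure, again denoted by $q$, on patterns with edges labelled by $\NN$. Take $m\ge b$ individuals, a bounded measurable function $f$ of $(K_s(A))_{A\subset[m],\,|A|\ge2}$, and a function $g$ of the first $b$ indices as above. Decomposing according to the events in $[0,s]$, we get, as $s\downarrow0$,
\[
\EE[f(K_s)g(K_{s+t})]=f(0)h_t(G^\circ)+s\int\big(f(\kappa)h_t(G)-f(0)h_t(G^\circ)\big)\,q(dG)+O(s^2).
\]
Here $h_t$ is evaluated on the first $b$ edges. By assumption, the left-hand side and the function $h_t$ are the same for $q$ and $q'$. Hence
\begin{equation}\label{eq:key}
\int\big(f(\kappa)h_t(G)-f(0)h_t(G^\circ)\big)\,q(dG)=\int\big(f(\kappa)h_t(G)-f(0)h_t(G^\circ)\big)\,q'(dG).
\end{equation}

\emph{Step 1: patterns with $\kappa\ne0$.} Taking $g=1$ shows that $\kappa$ has the same distribution under $q$ and $q'$ on each set $\{\kappa_{ij}>0\}$. These sets have finite measure.

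For almost every pattern, the isolated loops and the isolated non-loops have asymptotic frequencies $d_1$ and $d_2$. Put $d:=d_1+d_2$ and $y:=d_1+d_2/2$. Note that $d$ is a function of $\kappa$.

Fix $k\ge1$ and take $b,g,\alpha$ from Lemma~\ref{lem:detect}. Let $f_0$ be a bounded function of the restriction of $\kappa$ to a finite set of indices larger than $b$, with $f_0(0)=0$. In \eqref{eq:key}, let $f$ be $f_0$ times the indicator that edges $1,\dots,b$ are isolated among the first $m$ edges. Let $m\to\infty$, using dominated convergence. Then divide by $\alpha(t)$ and let $t\downarrow0$. We find that
\[
\int f_0\,\ind_{\{\text{edges }1,\dots,b\text{ are isolated}\}}\,\theta_1\cdots\theta_{2k}\,dq=\int f_0\,y^{2k}d^{\,b-2k}\,dq
\]
has the same value for $q$ and $q'$. The displayed equality holds under each $\sP_w$ because the edges are independent. It also holds for single mergers, for which $y=d=1$, and single splits do not contribute.

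By exchangeability, the restriction on the indices used by $f_0$ can be dropped on the right-hand side. Since $0\le y\le d$ and $d$ is a function of $\kappa$, the measures $y^{2k}q$ and $y^{2k}q'$ have the same $\kappa$-marginal on $\{\kappa_{ij}>0\}$, for all $k\ge0$. So $(\kappa,y)$ has the same distribution under $q$ and $q'$ on $\{\kappa\ne0\}$.

On this set, the conditional law of $(\theta_i)_{i\in\NN}$ given $(\kappa,y)$ does not depend on $q$. Indeed, almost everywhere a non-isolated edge $i$ is a loop if and only if $\kappa_{ij}=1$ for some $j$. The isolated edges are loops independently with probability $d_1/d=(2y-d)/d$.

Finally, $\kappa$ and $\theta$ determine the pattern. Edge $i$ has $1/\theta_i$ ends, and the edges in $A$ have $\kappa(A)/\prod_{i\in A}\theta_i$ common vertices. For each finite restriction, inclusion--exclusion then gives the number of vertices with any prescribed set of incident edges. Hence $q=q'$ on $\{\kappa\ne0\}$.

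\emph{Step 2: patterns with $\kappa=0$.} Take $f=1$ in \eqref{eq:key} and cancel the contributions of $\{\kappa\ne0\}$, which are equal by Step~1. In the remaining patterns all edges are isolated. By Lemma~\ref{lem:detect}, the integral
\[
\int_{\{\kappa=0\}}(1-\theta_1\cdots\theta_{2k})\,dq=k\ell+\int_{\{x=\zero\}}\big(1-(1-\beta/2)^{2k}\big)\,d\nu=\int_{[0,1]}\Big(1-\frac z4\Big)\sum_{j=0}^{k-1}\Big(1-\frac z2\Big)^{2j}\,\omega(dz)
\]
has the same value for $q$ and $q'$, for every $k$. Here $\omega(dz):=\ell\,\delta_0(dz)+z\,\nu(x=\zero,\ \beta\in dz)$ is a finite measure. The integrands on the right span a dense subspace of $C[0,1]$, so $\omega=\omega'$. A paintbox with $x=\zero$ is determined by $\beta$. Hence $q=q'$ on $\{\kappa=0\}$ as well.
\end{proof}

\subsubsection{Completion of the proof}

\begin{proof}[Proof of Theorem~\ref{thm:quenched}]
By compactness and Lemmas~\ref{lem:pirates} and \ref{lem:qrates}, every subsequence has a further subsequence along which \eqref{eq:vague} holds, $H^N$ converges in law, and either $\beta_N/c_N\to\infty$ or (II) holds. Call these subsequences of the \emph{first} and the \emph{second kind}. Those of the first kind satisfy (I), because $e_N\le4c_N$. This proves the last sentence of the theorem. Lemmas~\ref{lem:frequent} and \ref{lem:rare} give the limits along both kinds.

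\emph{Sufficiency.} Case (II) is Lemma~\ref{lem:rare}. The statements about $q$ follow from Lemma~\ref{lem:qrates}, \eqref{eq:eq} and Lemma~\ref{lem:identify}.

Assume (I). Along subsequences of the first kind the limit is as claimed. Along one of the second kind we have $e(q)=0$, so $a=0$, $\Xi'(\{\zero\})=0$ and $H\equiv1$. Build the $q$-graph from single splits and a Poisson process of paintboxes with intensity $dt\otimes\nu$. At a point $w$, every edge has $\bar\mu=x(w)$. So, given the graph, each lineage independently moves to vertex $i$ with probability $x_i(w)$, and otherwise to a vertex that no other lineage can reach. The conditional law thus depends only on the points $(t,x(w))$ with $x(w)\ne\zero$. By Lemma~\ref{lem:qrates}, it is the one given by the $(\Xi',H)$-coalescent. Hence all subsequential limits agree.

\emph{Necessity.} Suppose that $\cQ^{n,N}\to\cQ^n$ in distribution for all $n$ and $\xi_0$. Sample both genes of $k$ individuals. Along subsequences of either kind, the vector of the $\cQ^{2k}$-probabilities that the respective pairs merge at time $0$ has the law of $(H_1,\dots,H_k)$. So $H^N$ converges in law. The averaged laws converge too. By Lemma~\ref{lem:S}, Corollary~\ref{cor:path} and the inversion of \eqref{eq:triangular}, all subsequential limits $\Xi'$ agree. So \eqref{eq:vague} holds.

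If $e_N=o(c_N+\beta_N)$, then (I) holds. Otherwise $e_N/(c_N+\beta_N)$ is bounded away from $0$ along some subsequence. Since $e_N\le4c_N$, we have $\beta_N=O(c_N)$ along it. So it has a further subsequence of the second kind, with $e(q)>0$. By the definition of $e(q)$, the limit then satisfies $\PP(K_t(1,2)\ne K_t(1,3))>0$ for $t>0$.

In a $(\Xi',H)$-coalescent we have $K_t(1,2)=K_t(1,3)$ almost surely, by symmetry. Hence there is no subsequence of the first kind. By Lemma~\ref{lem:identify}, all subsequences of the second kind have the same rates $q$. So (II) holds.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:rest}}\label{sec:rest}

The transition matrix $\Pi$ for $L$ loci is a linear function of the law of the marked pattern of $nL$ children, and the trivial marked pattern gives the identity. If the stated limits exist, then $(\Pi-I)/c_N$ converges for every $L$. So the finite-dimensional distributions at $L$ loci converge. These are the mixed moments of the conditional finite-dimensional distributions, which therefore converge in distribution.

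Conversely, suppose that the finite-dimensional distributions converge for $L=1$. Since $\tau_N\not\to0$, \eqref{eq:stay} shows that in the limit a pair survives for a short time with positive probability. By \eqref{eq:um}, no subsequence can have $\tau_N\to0$. So $\rho_N=O(c_N)$, and $(\Pi-I)/c_N$ is bounded. Each of its limit points generates the limiting semigroup, so it converges.

Now start from both genes of $b$ individuals. The state after one step reveals the unmarked pattern and the set of loops whose two genes have merged. For a set $A$ of loops of $G$,
\[
\PP(G_b^N=G,\text{ all loops in $A$ merge})=2^{-|A|}\,\PP(G_b^N=G,\text{ all loops in $A$ are selfed}).
\]
By inclusion--exclusion, the probability of each marked pattern is a linear function of $\Pi$. For a non-trivial marked pattern this function vanishes at $I$. Hence its value, divided by $c_N$, converges.

Without rescaling, convergence of the finite-dimensional distributions for all initial states is the same as convergence of $\Pi$. The same linear relations then give both conclusions. \qed

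\end{document}
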